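\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\bu}{\bar{u}}
\newcommand{\jz}{\langle z\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Stability of blowup with log correction for the semilinear heat equation from one energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hou, Nguyen and Wang on the weighted $H^k$ stability of Type-I blowup with log correction for $a_t=\Delta a+a^2$ in $\Rb^n$. Dividing the perturbation by the square of the profile removes the potential from the linearized operator, so that the $k$-th derivative is damped on its own. By Hardy's inequality, this derivative controls everything except the Hessian at the origin, which is found by one integration in time. No singularly weighted energy estimate, modulation of the spatial scales, spectral analysis or topological argument is needed. The proof works for every $k>n/2+4$.
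\end{abstract}

\section{Introduction}
We study the semilinear heat equation
\begin{equation}\label{heat}
a_t=\Delta a+a^2,\qquad a(t):\Rb^n\to\Rb,
\end{equation}
for solutions that decay at infinity; see \cite{QS} for the general theory. Its stable blowup pattern is
\[
a(x,t)\sim\frac{1}{T-t}\,\bu\Big(\frac{x}{\sqrt{(T-t)|\log(T-t)|}}\Big),\qquad \bu(z)=\frac{1}{1+|z|^2/8}.
\]
This pattern was computed numerically by Berger--Kohn \cite{BeK}, and it appears in the classification results of Filippas--Kohn \cite{FK} and Herrero--Vel\'azquez \cite{HV}. Bricmont--Kupiainen \cite{BK} and Merle--Zaag \cite{MZ} constructed such solutions by spectral analysis and a topological argument, and their stability was proved in \cite{MZ}.

Hou--Nguyen--Wang \cite{HNW} obtained the same behavior for all small even perturbations of $\bu$ in the space $\Ec_k$, $k=2n+10$, with norm
\begin{gather*}
\|w\|_{\Ec_k}^2=\int w^2\rho+\mu\int|\nabla^kw|^2\rho_k,\\
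\rho=|z|^{-5-n}+10^{-3}|z|^{1-n},\qquad \rho_k=1+10^{-3k}|z|^{2k+1-n}.
\end{gather*}
Here even means even in each coordinate, and $\mu>0$ is a fixed constant whose value will not matter. Truncating $\rho$ near the origin gives, up to equivalence, the norm
\[
\|w\|_{\Qc_k}^2=\int w^2\jz^{1-n}+\int|\nabla^kw|^2\jz^{2k+1-n},\qquad \jz=\sqrt{1+|z|^2}.
\]
Our purpose is to give a simpler proof of their theorem, which is contained in the case $k=2n+10$ of the following statement.

\begin{theorem}\label{main}
Let $n\ge1$, let $k>n/2+4$ be an integer, and let $C_0>0$. There is $\lambda_0>0$ with the following property. If $0<\lambda<\lambda_0$ and $g$ is even with $\|g\|_{\Ec_k}\le C_0\lambda$, then the solution of \eqref{heat} with
\[
a(x,0)=\lambda^{-1}\big(\bu(x)+g(x)\big)
\]
blows up at a finite time $T$. With $L=|\log(T-t)|$, we have as $t\to T$
\begin{equation}\label{convQ}
\big\|(T-t)\,a\big(\sqrt{(T-t)L}\,z,t\big)-\bu(z)\big\|_{\Qc_k}=O\Big(\frac{\log L}{L}\Big).
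\end{equation}
Moreover, there are positive functions $C_u(t),C_1(t),\dots,C_n(t)$ such that
\begin{gather}
\frac{C_u}{T-t}\to1,\qquad \frac{C_i}{\sqrt{(T-t)L}}\to1,\label{laws}\\
\big\|C_u\,a(C_1z_1,\dots,C_nz_n,t)-\bu(z)\big\|_{\Ec_k}=O\Big(\frac1L\Big).\label{convE}
\end{gather}
\end{theorem}

\begin{remark}\label{reading}
In \cite[Theorem 1]{HNW} the conclusion is written as the single limit $(T-t)a(\sqrt{(T-t)L}\,z,t)\to\bu$ in $\Ec_k$. The scaling factors in this limit must be understood up to factors $1+o(1)$. Indeed, elements of $\Ec_k$ vanish at the origin, whereas $(T-t)a(0,t)>1$ for $t$ near $T$; see \eqref{amp} below. What is proved in \cite{HNW} is \eqref{laws}--\eqref{convE}, and the follow-up work \cite{CHNW} states its result in that form. Estimate \eqref{convQ} is the version with the exact factors.
\end{remark}

\subsection{Literature review and main contributions}
The closest works are \cite{HNW} and its extension to the complex Ginzburg--Landau equation by Chen--Hou--Nguyen--Wang \cite{CHNW}; see also \cite{W,LWZ} for developments of the method. In \cite{HNW}, the amplitude and $n$ spatial scales are modulated so that the perturbation vanishes to fourth order at the origin. An $L^2$ estimate with a singular weight is then coupled, through interpolation, to an $H^k$ estimate and to a nonlinear system of ODEs for the scales. Both energies are needed because derivatives do not commute with the potential $2\bu$ in the linearized operator. Among other approaches, Souplet \cite{S} gave a simplified derivation of the profile for radially decreasing solutions, and Collot--Ghoul--Masmoudi \cite{CGM} obtained weighted bounds for derivatives in one dimension by adapting \cite{MZ}.

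We write the rescaled solution as $\bu+\bu^2f$. The linearized operator then becomes $1-\frac12z\cdot\nabla$, which has no potential, and the proof reduces to the following chain. Let $\tau$ be the rescaled time, let $E$ be a weighted $L^2$ norm of $\nabla^kf$, and let $p=\nabla^2f(0)$. For a norm $\|f\|$ equivalent to $\|\bu^2f\|_{\Qc_k}$, we show
\[
\|f\|\le\tau^{-1/2}
\ \Longrightarrow\ E\lesssim\frac1\tau
\ \Longrightarrow\ |(\tau p)_\tau|\lesssim\frac1\tau
\ \Longrightarrow\ \|f\|\lesssim\frac{\log\tau}{\tau}.
\]
Only one energy is estimated. Its weight is smooth, and no lower order term has to be absorbed by interpolation. Since $E$ vanishes on quadratic polynomials, the neutral modes need not be removed, and one explicit spatial scale suffices in every dimension. The singular weight enters only when we read off the hypothesis and the conclusion, so no local theory in a singular space is required.

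The ingredients have precedents. Normalizing at the origin and treating the diffusion as a perturbation in the true blowup variable follow \cite{HNW}. The substitution $\bu+\bu^2f$ is the one used for the flat profiles by Bricmont--Kupiainen \cite{BK} and Duong--Nouaili--Zaag \cite{DNZ}, there together with Hermite expansions and a topological argument. Weighted $L^2$ estimates of high derivatives combined with ODEs for Taylor coefficients were used by Oh--Pasqualotto \cite{OP} for perturbations of the Burgers equation. Our contribution is the observation that, after the substitution, the top order estimate and Hardy's inequality close the argument for the logarithmic profile. We do use the explicit form of $\bu$ and the evenness of $g$. We make no claim about numerical profiles, which motivate \cite{HNW}, or about data without symmetry, which are treated in \cite{CHNW}.

\subsection{Notations}
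We write $X\lesssim Y$ for $X\le CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. The constants $C$ may depend on $n,k,\mu,C_0$, but not on $\lambda$, $g$ or time. Constants in $O(\cdot)$ may depend on the solution. We set $D=\frac12z\cdot\nabla$ and denote the unit ball by $B_1$. For $\sigma\in\Rb$, let $\Hc_\sigma$ be the space with norm
\[
\|f\|_\sigma^2=\sum_{j=0}^k\int|\nabla^jf|^2\jz^{2j-2\sigma-n}.
\]
The index $\sigma$ is the permitted rate of growth at infinity. We abbreviate
\[
\|f\|=\|f\|_{7/2},\qquad E(f)^2=\int|\nabla^kf|^2\omega,\qquad \omega=\jz^{2k-7-n}.
\]
Thus $E(f)$ is the top order part of $\|f\|$. Note that $2k-7-n>0$.

\section{Dynamic rescaling formulation}\label{sec:form}
\subsection{Weighted spaces}
We begin with the usual Sobolev inequalities in weighted form.

\begin{lemma}\label{sob}
Let $\sigma,s\in\Rb$. With constants that also depend on $\sigma$ and $s$:
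\begin{enumerate}
\item[(a)] Omitting the terms $0<j<k$ from $\|f\|_\sigma$ gives an equivalent norm. In particular, $\Qc_k=\Hc_{-1/2}$.
\item[(b)] $\|f\|_{C^4(B_1)}+\|\jz^{-\sigma}f\|_{L^\infty}\lesssim\|f\|_\sigma$, and $\|fh\|_{\sigma+s}\lesssim\|f\|_\sigma\|h\|_s$.
\item[(c)] If $|\nabla^j\phi|\le M\jz^{s-j}$ for $0\le j\le k$, then $\|\phi f\|_{\sigma+s}\lesssim M\|f\|_\sigma$. In particular, $\|\bu^2f\|_{\Qc_k}\approx\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Omega_0=B_1$ and $\Omega_i=\{1/2<|z|<1\}$ for $i\ge1$. Rescaling dyadic shells gives, separately for each order of derivative,
\[
\|f\|_\sigma^2\approx\sum_{i\ge0}4^{-i\sigma}\|f(2^i\,\cdot)\|_{H^k(\Omega_i)}^2.
\]
On these two fixed sets, $H^k$ is an algebra, embeds in $C^4$, and has the equivalent norm $\|f\|_{L^2}+\|\nabla^kf\|_{L^2}$, because $k>n/2+4$; see \cite[Chapters 4 and 5]{AF}. This gives (a) and (b). Part (c) is Leibniz's rule, and its last claim follows by taking $\phi=\bu^{\pm2}$.
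\end{proof}

By a change of variables, the dilations $z\mapsto(\kappa_1z_1,\dots,\kappa_nz_n)$ are bounded on $\Hc_\sigma$, locally uniformly in $\kappa_i>0$. They act strongly continuously, since $C_c^\infty$ is dense.

The next lemma is the reason why one energy is enough.

\begin{lemma}\label{hardy}
Let $f\in\Hc_{7/2}$ be even with $f(0)=0$. Put $p=\nabla^2f(0)$ and $P(z)=\frac12z\cdot pz$. Then $\|f-P\|\lesssim E(f)$. Consequently,
\[
\|f\|\lesssim E(f)+|p|,\qquad |\nabla^4f(0)|\lesssim E(f).
\]
\end{lemma}

\begin{proof}
Hardy's inequality \cite[Theorem 330]{HLP} states that, for $\gamma\ne0$ and locally absolutely continuous $\phi$,
\[
\int_0^\infty\phi^2r^{\gamma-1}\,dr\le\frac4{\gamma^2}\int_0^\infty(\phi')^2r^{\gamma+1}\,dr,
\]
provided that $\liminf|\phi|=0$ at $r=0$ if $\gamma<0$, and at $r=\infty$ if $\gamma>0$.

The function $h=f-P$ lies in $\Hc_{7/2}$. For $0\le j<k$, apply the inequality with $\gamma=2j-7$ to the components of $\nabla^jh$ along almost every ray. If $j\le3$, then $\gamma<0$ and $\nabla^jh(0)=0$. If $j\ge4$, then $\gamma>0$, and the condition at infinity holds because $\int_1^\infty\phi^2r^{\gamma-1}dr<\infty$. Hence the integrals $I_j=\int|\nabla^jh|^2|z|^{2j-7-n}$ satisfy $I_j\le4I_{j+1}$. Since $\nabla^kh=\nabla^kf$, we get
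\[
\int h^2\jz^{-7-n}\le I_0\le4^kI_k\le4^kE(f)^2.
\]
Now Lemma \ref{sob}(a) gives $\|h\|\lesssim E(f)$. The consequences follow from $\|P\|\lesssim|p|$, $\nabla^4P=0$ and Lemma \ref{sob}(b).
\end{proof}

\subsection{The rescaled equation}
Let $g$ be as in Theorem \ref{main}. Then $\|g\|_{\Qc_k}\lesssim\|g\|_{\Ec_k}$, so $g\in C^4(B_1)$. The finiteness of $\int g^2|z|^{-5-n}$ forces the Taylor polynomial of $g$ of degree two at the origin to vanish. Let $a\in C([0,T);\Qc_k)$ be the maximal solution of \eqref{heat}. It is even, it is smooth for $t>0$, and its $\Qc_k$ norm is unbounded if $T<\infty$; see Appendix \ref{app}.

As long as $A(t)=a(0,t)$ stays positive, we define
\begin{equation}\label{scale}
\tau=\tau_0+\int_0^tA,\qquad \tau_0=\frac1\lambda,\qquad \ell=\sqrt{\frac{\tau}{A}},\qquad U(z,\tau)=\frac{a(\ell z,t)}{A}.
\end{equation}
Then $U(0,\tau)=1$. Also $A(0)=\tau_0$ and $\ell(0)=1$, so $U(\tau_0)=\bu+g$. Put $m(\tau)=\Delta U(0,\tau)$. Evaluating \eqref{heat} at $x=0$ gives
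\begin{equation}\label{eqA}
-\frac{d}{dt}\frac1A=\frac{d}{d\tau}\log A=1+\frac m\tau.
\end{equation}
Hence $\frac{d}{d\tau}\log\ell=-\frac12+\frac{1-m}{2\tau}$, and the chain rule yields
\begin{equation}\label{eqU}
U_\tau=U^2-U-DU+\frac1\tau\big(\Delta U+(1-m)DU-mU\big).
\end{equation}

We now write
\[
U=\bu+\bu^2f,\qquad p(\tau)=\nabla^2f(0,\tau).
\]
The function $f$ is even, vanishes at the origin, and is continuous in $\tau$ with values in $\Hc_{7/2}$. The matrix $p$ is diagonal, $m=-\frac n4+\tr p$, and
\begin{equation}\label{init}
\|f(\tau_0)\|\lesssim\frac1{\tau_0},\qquad p(\tau_0)=0.
\end{equation}
From $\nabla\bu=-\frac z4\bu^2$ and $\frac{|z|^2}{8}\bu=1-\bu$ we obtain
\begin{align*}
D\bu&=\bu^2-\bu, & \bu^{-2}D(\bu^2f)&=Df-2(1-\bu)f,\\
\Delta\bu&=\bu^2\big(1-\tfrac n4-\bu\big), & \bu^{-2}\Delta(\bu^2f)&=\Delta f-2\bu Df+\bu\big(3-\tfrac n2-3\bu\big)f.
\end{align*}
Inserting these into \eqref{eqU} and dividing by $\bu^2$, we find
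\begin{equation}\label{eqf}
f_\tau=f-Df+\bu^2f^2+\frac1\tau\big(\Delta f+bDf+Vf+S\big),
\end{equation}
where
\begin{align*}
b&=1-m-2\bu,\\
V&=\bu\big(3-\tfrac n2-3\bu\big)-2(1-m)(1-\bu)-m,\\
S&=1-\tfrac n4-\bu-\tfrac{|z|^2}{8}-m=-\tr p-\tfrac{|z|^4}{64}\bu.
\end{align*}

Finally, we take the Hessian of \eqref{eqf} at the origin. The functions $f-Df$, $\bu^2f^2$ and $S+\tr p$ vanish there to fourth order. Since $b(0)+V(0)=-1-2m-\frac n2=-1-2\tr p$, we get $\tau p_\tau=\nabla^2\Delta f(0)-(1+2\tr p)p$, that is,
\begin{equation}\label{eqp}
(\tau p)_\tau=\nabla^2\Delta f(0)-2(\tr p)\,p.
\end{equation}

\begin{remark}
The absence of a quadratic term in $S$ is what selects the constant $8$ in $\bu$. Such a term would add a constant to the right side of \eqref{eqp}, and $p$ would not tend to zero.
\end{remark}

\section{Stability of the perturbation and blowup}
\subsection{The energy estimate}
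We write $E=E(f(\tau))$.

\begin{proposition}\label{prop}
Let $\lambda_0$ be small enough. Suppose that, on some interval $[0,t_1]\subset[0,T)$,
\begin{equation}\label{boot}
A>0\qquad\text{and}\qquad\|f\|\le\tau^{-1/2}.
\end{equation}
Then on the same interval
\begin{equation}\label{improved}
E\lesssim\frac1\tau,\qquad |p|+\|f\|\lesssim\frac{\log\tau}{\tau}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{boot} and Lemma \ref{sob}(b), we have $|p|^2\lesssim1/\tau$ and $|m|\lesssim1$. Hence $|\nabla^jb|+|\nabla^jV|\lesssim\jz^{-j}$ for $j\le k$, and $\|S\|\lesssim1$. Lemma \ref{sob} also gives
\[
\|\bu^2f^2\|\le\|\bu^2f^2\|_{3}\lesssim\|f^2\|_7\lesssim\|f\|^2\le\frac1\tau.
\]
Let $G=\nabla^kf$. Applying $\nabla^k$ to \eqref{eqf} and using $\nabla^kDf=DG+\frac k2G$, we obtain
\begin{gather*}
G_\tau=\Big(1-\frac k2\Big)G-DG+\frac1\tau(\Delta G+bDG)+F,\\
F=\nabla^k(\bu^2f^2)+\frac1\tau\Big(\nabla^k(bDf)-bDG+\nabla^k(Vf+S)\Big).
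\end{gather*}
By Leibniz's rule, $|\nabla^k(bDf)-bDG|\lesssim\sum_{j=1}^k\jz^{j-k}|\nabla^jf|$, and the right side has $L^2(\omega)$ norm $\lesssim\|f\|\le1$. Therefore $\|F\|_{L^2(\omega)}\lesssim1/\tau$.

Since $2G\cdot\Delta G\le\Delta|G|^2$, we have pointwise
\[
\partial_\tau|G|^2\le(2-k)|G|^2-D|G|^2+\frac1\tau\big(\Delta|G|^2+bD|G|^2\big)+2G\cdot F.
\]
We integrate against $\omega$ and move all derivatives onto the weight.\footnote{Precisely, use the weight $\omega_R=\omega\,\chi(z/R)$, where $\chi\in C_c^\infty$ is nonnegative and equals $1$ near $0$, and integrate over a compact time interval. The functions $\omega_R$, $\dv(z\omega_R)$, $\dv(bz\omega_R)$ and $\Delta\omega_R$ are bounded by $C\omega$ uniformly in $R\ge1$, and they converge pointwise. As $E$ is continuous, dominated convergence gives \eqref{energy} in the sense of distributions in $\tau$. This suffices for Gronwall's inequality.} The weight satisfies
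\[
\dv(z\omega)=\Big(n+(2k-7-n)\frac{|z|^2}{\jz^2}\Big)\omega\le(2k-7)\omega,\qquad |\Delta\omega|+|\dv(bz\omega)|\lesssim\omega.
\]
As $2-k+\frac12(2k-7)=-\frac32$, we arrive at
\begin{equation}\label{energy}
\frac{d}{d\tau}E^2\le\Big(-\frac32+\frac C\tau\Big)E^2+\frac C\tau E.
\end{equation}
For $\tau_0$ large, this gives $\frac{d}{d\tau}(\tau E)^2\le-(\tau E)^2+C$. By \eqref{init} and Gronwall's inequality, $\tau E\lesssim1$.

Now \eqref{eqp} and Lemma \ref{hardy} give
\[
|(\tau p)_\tau|\lesssim E+|p|^2\lesssim\frac1\tau.
\]
Since $p(\tau_0)=0$, integration yields $\tau|p|\lesssim\log\tau$. Finally, $\|f\|\lesssim E+|p|$ by Lemma \ref{hardy}.
\end{proof}

\subsection{Finite time blowup}
We take $\lambda_0$ so small that \eqref{init} and \eqref{improved} each imply $\|f\|\le\frac12\tau^{-1/2}$, and that \eqref{boot} implies $|m|/\tau\le\frac12$. Let $t_*\in(0,T]$ be the supremum of the times up to which \eqref{boot} holds. On $[0,t_*)$, equation \eqref{eqA} shows that $A$ increases and that $0<1/A\le\lambda-t/2$. In particular, $t_*\le2\lambda$.

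If $t_*<T$, then by Proposition \ref{prop} both inequalities in \eqref{boot} are strict at $t_*$. By continuity they persist beyond $t_*$, which is a contradiction. Thus $T=t_*<\infty$, and \eqref{improved} holds on $[0,T)$.

If $A$ were bounded, then $A$, $\tau$ and $\ell$ would stay in a compact subset of $(0,\infty)$. The solution $a=A\,U(\cdot/\ell)$ would then be bounded in $\Qc_k$, contradicting the maximality of $T$. Hence $a(0,t)=A\to\infty$, and the solution blows up at time $T$.

Integrating \eqref{eqA} in $\tau$ shows that $\tau\to\infty$ and $\log A=\tau+O(\log\tau)$. Integrating it over $(t,T)$, and using that $\tau$ increases, gives
\begin{equation}\label{amp}
\frac1{A(t)}=\int_t^T\Big(1+\frac m\tau\Big)\,dt'=(T-t)\big(1+O(1/\tau)\big).
\end{equation}
(Since $m\to-n/4<0$, this also proves the inequality in Remark \ref{reading}.) It follows that $L=\tau+O(\log\tau)$, and therefore
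\begin{equation}\label{ratios}
\theta:=(T-t)A=1+O\Big(\frac1L\Big),\quad
\kappa:=\frac{\sqrt{(T-t)L}}{\ell}=\sqrt{\frac{\theta L}{\tau}}=1+O\Big(\frac{\log L}{L}\Big).
\end{equation}

\subsection{Convergence to the profile}
\begin{proof}[Proof of \eqref{convQ}]
The function inside the norm equals
\[
\theta U(\kappa z)-\bu(z)=\theta\,(\bu^2f)(\kappa z)+\big(\theta\bu(\kappa z)-\bu(z)\big).
\]
The first term has $\Qc_k$ norm $\lesssim\|f\|$. The second has norm $\lesssim|\theta-1|+|\kappa-1|$, because $\bu$ and $D\bu$ belong to $\Qc_k$. We conclude by \eqref{improved} and \eqref{ratios}.
\end{proof}

\begin{proof}[Proof of \eqref{laws} and \eqref{convE}]
Set
\[
\kappa_i=(1-4p_{ii})^{-1/2},\qquad C_u=1/A,\qquad C_i=\kappa_i\ell.
\]
Then \eqref{laws} follows from \eqref{ratios} and $p\to0$. With $P=\frac12z\cdot pz$, let
\[
v(z)=\bu(z_1/\kappa_1,\dots,z_n/\kappa_n)=\frac{\bu}{1-\bu P}=\bu+\bu^2P+(\bu P)^2v.
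\]
Then
\[
U-v=\bu^2(f-P)-(\bu P)^2v.
\]
The derivatives of this function of order at most three vanish at the origin. By Lemma \ref{hardy} and Lemma \ref{sob}(c), its $\Qc_k$ norm is $\lesssim E+|p|^2\lesssim1/\tau$. Both properties pass to its dilate
\[
w(z)=(U-v)(\kappa_1z_1,\dots,\kappa_nz_n)=C_u\,a(C_1z_1,\dots,C_nz_n,t)-\bu(z).
\]
Taylor's formula and Lemma \ref{sob}(b) give $|w|\lesssim|z|^4\|w\|_{\Qc_k}$ on $B_1$, where $|z|^8\rho$ is integrable. Outside $B_1$ we have $\rho\approx\jz^{1-n}$, and $\rho_k\approx\jz^{2k+1-n}$ everywhere. Hence $\|w\|_{\Ec_k}\lesssim\|w\|_{\Qc_k}\lesssim1/\tau$. Since $\tau/L\to1$, this is \eqref{convE}, and Theorem \ref{main} is proved.
\end{proof}

\appendix
\section{Local well-posedness}\label{app}
By Lemma \ref{sob}, $\Qc_k$ consists of continuous functions that vanish at infinity, it embeds in $L^\infty$, and $w\mapsto w^2$ is Lipschitz on its bounded sets. The inequality $\langle z+y\rangle^s\le2^{|s|/2}\langle y\rangle^{|s|}\jz^s$ shows that translation by $y$ has operator norm $\lesssim\langle y\rangle^{k+n}$ on $\Qc_k$. Translations are strongly continuous by the density of $C_c^\infty$. Therefore
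\[
e^{t\Delta}w=(4\pi)^{-n/2}\int e^{-|y|^2/4}\,w(\cdot-\sqrt t\,y)\,dy
\]
is a strongly continuous semigroup on $\Qc_k$.

For a strongly continuous semigroup and a nonlinearity that is Lipschitz on bounded sets, every initial datum has a unique maximal mild solution, continuous on an interval $[0,T)$, whose norm tends to infinity if $T<\infty$ \cite[Chapter 6, Theorem 1.4]{P}. We apply this to $\lambda^{-1}(\bu+g)\in\Qc_k$. The resulting solution is bounded on compact time intervals, so it is the usual classical solution of \eqref{heat} and is smooth for $t>0$. It is even by uniqueness.

\end{document}
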